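\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lr}{\mathcal{L}_{\rm ring}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Definable sets and definable henselian valuations]{Definable sets and definable henselian valuations in positive characteristic}
\author{Claude}
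\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $p$ the residue field and the value group of a henselian valued field do not limit what the field can define.
A single parameter-free $\exists\forall$-formula in the ring language defines any given countable subset of $\FF_p((t))$
in a suitable relatively algebraically closed subfield,
and any countable structure on a residue field and a value group is definable in some henselian field with these invariants.
In particular, residue fields of henselian valuations need not be stably embedded, and definable henselian valuations need not be comparable.
On the positive side, we characterize the existence of a nontrivial definable henselian valuation
for all fields whose canonical henselian valuation has perfect residue field,
and we determine for arbitrary fields when parameters can be avoided.
\end{abstract}

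\maketitle

\section{Introduction}

The first definitions of henselian valuation rings in the ring language $\Lr$,
by J.~Robinson \cite{Robinson} for $\QQ_p$ and by Ax \cite{Ax} for fields of Laurent series,
were found in the study of decision problems.
Many others have followed, see for example \cite{CDLM, Hong, Prestel} and the survey \cite{FJ}.
Typically their hypotheses concern only the residue field or the value group, and their proofs work in every characteristic.
An instance is the following result from \cite{FP}:

\begin{Theorem}[Fehm--Prestel]\label{thm:FP}
One parameter-free $\exists\forall$-formula in $\Lr$ defines the valuation ring in all henselian valued fields with value group $\ZZ$.
\end{Theorem}

In residue characteristic zero there is a good reason to look at these two invariants only.
By the theory of Ax, Kochen and Ershov (see \cite{vdD}) they determine the theory of a henselian valued field,
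they are stably embedded, and the field induces no additional structure on them.
It follows that all definable henselian valuations are coarsenings of the canonical henselian valuation
whenever the latter has residue characteristic zero.
Under the same assumption, Jahnke and Koenigsmann \cite{JK} determined when a nontrivial one exists,
and Anscombe and Jahnke \cite{AJ} determined when one exists that is definable without parameters.

In characteristic $p$, examples of F.~K.~Schmidt, Delon and Kuhlmann show that the two invariants
no longer determine the theory \cite{Delon80, K01, Kdefect}.
Stable embeddedness, however, has been proved for several classes of positive residue characteristic \cite{JS, ADJ},
and Ketelsen, Ramello and Szewczyk \cite{KRS} have extended the theorem of Jahnke and Koenigsmann to perfect fields of characteristic $p$.
In this paper we ask how much of the picture survives for arbitrary henselian fields.
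We find that there is no control at all over which sets are definable,
whereas the existence of a definable henselian valuation remains a tractable question.

Our main result says that an arbitrary set can be made definable without changing the completion:

\begin{Theorem}\label{thm:main}
For every prime $p$ and every $n\geq1$ there is a parameter-free $\Lr$-formula $\varphi_n$ with the following property.
Let $(L,v)$ be an imperfect, complete, henselian, nontrivially valued field of characteristic $p$,
and let $F$ be a dense subfield with $|F|<|L|$.
Then for every $S\subseteq F^n$ there is a field $K\supseteq F$, relatively algebraically closed in $L$ and of cardinality $|F|$, with
$\varphi_n(K)=S$.
\end{Theorem}

From this we deduce that any extra structure can appear on the residue field and the value group, whatever these are:

\begin{Theorem}\label{thm:induced}
Let $k$ be a countable field of characteristic $p$, let $\Gamma\neq0$ be a countable ordered abelian group,
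and let $R_m\subseteq k^{r_m}\times\Gamma^{s_m}$, $m\in\NN$, be arbitrary relations.
There is a countable henselian valued field $(K,v)$ of characteristic $p$ with residue field $k$ and value group $\Gamma$
in which the valuation ring and the preimages of all $R_m$ are definable in $\Lr$ without parameters.
\end{Theorem}

\begin{Corollary}\label{cor:incomparable}
There is a field with infinitely many pairwise incomparable henselian valuations that are definable without parameters.
They are all strictly finer than the canonical henselian valuation.
\end{Corollary}

A variant with uncountable $S$ gives a failure of stable embeddedness.
We know of no earlier henselian example of this, or of Corollary \ref{cor:incomparable}.
Both also occur in mixed characteristic (Remark \ref{rem:mixed}).

\begin{Theorem}\label{thm:SE}
There is a henselian valued field with residue field $\FF_p^{\rm alg}$ and value group $\ZZ$
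in which every subset of the residue field and every subset of the value group is definable.
Neither the residue field nor the value group is stably embedded.
\end{Theorem}

For Laurent series fields we lower the quantifier complexity to that of Theorem \ref{thm:FP} (Proposition \ref{prop:EA}).
The outcome should be compared with $\QQ_p$, all of whose relatively algebraically closed subfields are elementary substructures:

\begin{Theorem}\label{thm:Fpt}
The relatively algebraically closed subfields of $\FF_p((t))$ that contain $t$
have $2^{\aleph_0}$ different $\exists\forall$-theories, and their common theory is hereditarily undecidable.
In particular, the theory of algebraically maximal valued fields of characteristic $p$ with residue field $\FF_p$ and value group $\ZZ$ is undecidable.
\end{Theorem}

Here $\exists\forall$ is optimal, since all these fields have the same, decidable, existential theory \cite{AF}.
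Undecidability was previously known for power series fields with additional structure, such as a predicate for an infinite field of constants
or a total residue map \cite{Cherlin, Kartas}, and for immediate pairs \cite{Delon91}.
Our construction starts from Delon's example of an algebraically maximal field with defect (see \cite{Kdefect}),
which contains an element $y^p+tz^p$ of $\FF_p((t))$ but neither $y$ nor $z$.
Such a field can still express algebraic relations between the missing elements, and we use these relations to store information.

In the positive direction, we prove the following criterion:

\begin{Theorem}\label{thm:existence}
Let $K$ be a field whose canonical henselian valuation $v$ is nontrivial and has perfect residue field $k$. The following are equivalent:
\begin{enumerate}
\item No nontrivial henselian valuation on $K$ is definable.
\item The value group of $v$ is divisible, no finite separable extension of $(K,v)$ has defect, and $k\equiv k((\QQ))$.
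\end{enumerate}
\end{Theorem}

The characterization in \cite{KRS} assumes that $K$ is perfect and, in mixed characteristic, that $\OO_v/p$ is semi-perfect.
These assumptions imply that $k$ is perfect.
We follow \cite{KRS} in applying Beth's theorem to a cut that comes from a defect extension,
but our argument needs no information about the kind of defect (Lemma \ref{lem:cut}).
Lastly, we settle the role of parameters without any assumption on the field:

\begin{Theorem}\label{thm:parameters}
A field $K$ has a nontrivial henselian valuation that is definable without parameters
if and only if it has one that is definable with parameters and every field elementarily equivalent to $K$ has a nontrivial henselian valuation.
\end{Theorem}

Together, the last two theorems extend the result of Anscombe and Jahnke to perfect fields of characteristic $p$ (Corollary \ref{cor:AJ}).

Two questions remain open.
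The fields we construct have inseparable defect, so we obtain nothing about defectless fields, and in particular nothing about the decidability of $\FF_p((t))$ itself.
Also, we have no criterion as in Theorem \ref{thm:existence} when $k$ is imperfect.

\section{A formula that sees the completion}

We begin with our conventions.

\begin{Definition}
For a valuation $v$ we write $\OO_v$ and $\mm_v$ for the valuation ring and its maximal ideal.
A set is {\bf bounded} if $v$ is bounded below on it.
Unless another language is named, {\bf definable} means definable in $\Lr$ with parameters, and {\bf $\emptyset$-definable} means definable in $\Lr$ without parameters.
For a field $K$ of characteristic $p$, the symbol $K^p$ always denotes the subfield of $p$-th powers, never a Cartesian power.
For $a\in K^n$ we put $a^p=(a_1^p,\dots,a_n^p)$.
The field of generalized power series over $k$ with exponents in $\Gamma$ is written $k((\Gamma))$.
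\end{Definition}

Throughout this section we assume:

\begin{Setting}\label{set:L}
$(L,v)$ is an imperfect, complete, henselian, nontrivially valued field of characteristic $p$,
and $K$ is a dense subfield on which $v$ is henselian.
\end{Setting}

The subfield $L^p$ is complete, hence closed in $L$.
So for $t\in L\setminus L^p$ the values $v(y^p+t)$, $y\in L$, have an upper bound $\gamma_t$, and
\begin{equation}\label{eq:gamma}
 v(y^p+tz^p)\leq pv(z)+\gamma_t\qquad\mbox{for all }y,z\in L.
\end{equation}
For $t\in K$ let
$$
 B_t=\left\{x\in K : (\exists y\in K)(y^p-y=tx^p)\right\}.
$$
Artin--Schreier equations were used to define the valuation topology in \cite{Koe95},
and the idea of testing the size of such a set by forming products is taken from \cite[\S3]{FP}.

\begin{Lemma}\label{lem:B}
For every $t\in K$ the set $B_t$ is a neighbourhood of $0$ in $K$, and
$$
 t\notin L^p\quad\Longleftrightarrow\quad B_t\mbox{ is bounded}\quad\Longleftrightarrow\quad B_t\cdot B_t\neq K.
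$$
\end{Lemma}

\begin{proof}
By Hensel's lemma, every element of $K$ of positive value has the form $y^p-y$ with $y\in K$. So $B_t$ is a neighbourhood of $0$.
If $B_t$ is bounded, then so is $B_t\cdot B_t$, which is therefore not $K$.
If $B_t$ is unbounded and $c\in K$, then $c/x\in B_t$ for all $x\in B_t$ of sufficiently small value. This proves the second equivalence.

Suppose that $t\notin L^p$ and $y^p-y=tx^p$. Then $y=y^p+t(-x)^p$, so $v(y)\leq pv(x)+\gamma_t$ by (\ref{eq:gamma}).
Either $v(tx^p)\geq0$, or else $pv(y)=v(t)+pv(x)$ and hence $p(p-1)v(x)\geq v(t)-p\gamma_t$.
Thus $B_t$ is bounded.

Now suppose that $t=s^p$ with $s\in L$. If $s=0$, then $B_t=K$.
Otherwise, given $y\in K$ with $v(y)<0$, choose $x\in K$ such that $sx-(y^p-y)$ has positive value.
Its $p$-th power $tx^p-((y^p)^p-y^p)$ is then an element of $K$ of positive value, so $x\in B_t$.
Since $v(x)=pv(y)-v(s)$, the set $B_t$ is unbounded.
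\end{proof}

\begin{Corollary}\label{cor:closure}
If a subset of $K^r$ is defined by a formula $\chi(x,c)$, then its closure in $K^r$ is defined by a formula $\overline{\chi}(x,c)$,
where $\overline{\chi}$ depends only on $\chi$ and $p$.
\end{Corollary}

\begin{proof}
As $K$ is dense and $L^p\neq L$ is closed, there is $t\in K\setminus L^p$.
By Lemma \ref{lem:B}, the set of these $t$ is uniformly $\emptyset$-definable,
and for each of them the sets $\epsilon B_t$, $\epsilon\in K^\times$, form a basis of neighbourhoods of $0$.
\end{proof}

\begin{Definition}
Fix $n\geq1$, and let $d$ be the least integer $\geq n+5$ that is prime to $p$. For an $n$-tuple $a$ put
$$
 f_a(X)=X^d+X^{n+3}+X^{n+2}+a_nX^{n+1}+\dots+a_1X^2.
$$
The coefficient of $X^{d-1}$ in $f_a$ is zero, and $f_a(z)^p=f_{a^p}(z^p)$.
\end{Definition}

\begin{Proposition}\label{prop:phi}
There is a parameter-free $\Lr$-formula $\varphi_n$, depending only on $p$ and $n$, such that $a\in K^n$ satisfies $\varphi_n$ in $K$
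if and only if there are $t\in K\setminus L^p$ and $y_1,y_2,z\in L$ with
$$
 y_1^p+tz^p\in K,\qquad y_2^p+tf_a(z)^p\in K,\qquad z^p\notin K.
$$
\end{Proposition}

\begin{proof}
Let $t\in K\setminus L^p$ and $a\in K^n$. For $M=K$ or $M=L$ put
\begin{align*}
 T(M)&=\left\{(y_1^p+tz^p,\;y_2^p+tf_a(z)^p):y_1,y_2,z\in M\right\},\\
 T'(M)&=\left\{(y_1^p+tz^p,\;z^p):y_1,z\in M\right\}.
\end{align*}
If a net $y_i^p+tz_i^p$ converges in $L$, then (\ref{eq:gamma}), applied to differences, shows that $(z_i)$ is a Cauchy net.
Since $L$ is complete and $L^p$ is closed, it follows that $T(L)$ and $T'(L)$ are closed in $L^2$.
As $K$ is dense, the closures of $T(K)$ and $T'(K)$ in $K\times K$ are therefore the intersections of $T(L)$ and $T'(L)$ with $K\times K$.

By Corollary \ref{cor:closure} there is a formula $\varphi_n(a)$ expressing that there exist $t,x_1,x_2$ such that $B_t\cdot B_t\neq K$,
the pair $(x_1,x_2)$ lies in the closure of $T(K)$, and no pair $(x_1,u)$ with $u\in K$ lies in the closure of $T'(K)$.
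Since $t\notin L^p$, the element $x_1=y_1^p+tz^p$ determines $z$, so the last condition says that $z^p\notin K$.
\end{proof}

\section{Prescribing a definable set}

We now prove Theorem \ref{thm:main}. The polynomials $f_a$ were chosen for the following rigidity property:

\begin{Lemma}\label{lem:rigid}
Let $K$ be a field of characteristic $p$, let $S\subseteq K^n$, and let $X_b$, $b\in S$, be indeterminates.
In the polynomial ring $K[X_b:b\in S]$ consider the $K$-subspace
$$
 W=K+\sum_{b\in S}\big(KX_b+Kf_b(X_b)\big).
$$
Let $a\in K^n$ and $u,w\in K(X_b:b\in S)$ with $u\notin K$ and $w\neq0$.
If $w$, $wu$ and $wf_a(u)$ lie in $W$, then $a\in S$.
\end{Lemma}

\begin{proof}
The elements of $W$ have degree at most $d$, and they contain no monomial of degree $d-1$ and no monomial involving two different variables.

We first consider a monic $P\in K[X]$ of degree $d$ without a term $X^{d-1}$, and a polynomial $g$ of degree one with $P(g)\in W$.
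Write $g=\ell+\gamma$ with $\ell$ a linear form and $\gamma\in K$.
The homogeneous parts of $P(g)$ of degrees $d$ and $d-1$ are $\ell^d$ and $d\gamma\ell^{d-1}$. As $p\nmid d$, we get $\gamma=0$.
If two variables $X_b$, $X_c$ had nonzero coefficients $\alpha$, $\beta$ in $\ell$,
then $X_b^{d-1}X_c$ would have the nonzero coefficient $d\alpha^{d-1}\beta$ in $P(g)$.
Hence $g=\alpha X_b$ for some $b\in S$ and $\alpha\in K^\times$, and then $P(g)\in W$ means that
\begin{equation}\label{eq:rigid}
 P(\alpha X)-\alpha^df_b(X)\in K+KX.
\end{equation}
For $P=X^d$ this is impossible, by the coefficient of $X^{n+2}$.
For $P=f_a$ the coefficients of $X^{n+3}$ and $X^{n+2}$ give $\alpha^{n+3}=\alpha^d=\alpha^{n+2}$.
So $\alpha=1$, and then (\ref{eq:rigid}) gives $a=b$.

Now write $u=g/h$ with coprime polynomials $g$ and $h$.
The polynomial $G=h^df_a(u)$ is congruent to $g^d$ modulo $h$, hence coprime to $h$.
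Since $wG/h^d=wf_a(u)$ is a polynomial, $h^d$ divides $w$.
If $h$ were not constant, then $\deg w\leq d$ would force $\deg h=1$ and $h^d\in Kw\subseteq W$, which we have just excluded.
So $u$ is a nonconstant polynomial. From $\deg w+d\deg u=\deg(wf_a(u))\leq d$ we get $w\in K^\times$ and $\deg u=1$.
Thus $f_a(u)\in W$, and therefore $a\in S$.
\end{proof}

\begin{Setting}\label{set:F}
$(L,v)$ is as in Setting \ref{set:L}, and $F$ is a dense subfield such that
\begin{enumerate}
\item the transcendence degree of $L$ over $F$ is at least $|F|$, and
\item for every $t\in FL^p\setminus L^p$ there is a derivation $\partial$ of $L$ with $\partial F\subseteq F$ and $\partial t\neq0$.
\end{enumerate}
We fix an element $\tau\in F\setminus L^p$.
\end{Setting}

\begin{Example}\label{ex:separable}
Condition (2) holds if $L|F$ is separable.
To see this, choose a $p$-basis $\mathcal{B}$ of $F$ that contains $\tau$ and extend it to a $p$-basis of $L$.
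The corresponding partial derivatives $\partial_\beta$, $\beta\in\mathcal{B}$, map $F=F^p(\mathcal{B})$ into itself,
and an element of $FL^p=L^p(\mathcal{B})$ that is killed by all of them lies in $L^p$.
\end{Example}

\begin{Construction}\label{con:K}
Let $S\subseteq F^n$.
Choose elements $\xi_b,\eta_b,\eta_b'\in L$, $b\in S$, that are algebraically independent over $F$, and put
$$
 x_b=\eta_b^p+\tau\xi_b^p,\qquad x_b'=(\eta_b')^p+\tau f_b(\xi_b)^p,\qquad X_b=\xi_b^p.
$$
Let $K$ be the field of all elements of $L$ that are separable algebraic over $F(x_b,x_b':b\in S)$.
Then $K$ is dense in $L$, the valuation $v$ is henselian on $K$, and $|K|=|F|$.
Moreover $K\subseteq FL^p$, because $x_b,x_b'\in FL^p$, and $E(x)=E(x^p)$ whenever $x$ is separable algebraic over a field $E$.

For each $b$ we have $F(x_b,x_b',X_b)=F(\eta_b^p,(\eta_b')^p,\xi_b^p)$.
Hence the elements $x_b,x_b',X_b$, $b\in S$, are algebraically independent over $F$,
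and so the $X_b$ are algebraically independent over $K$. We put
$$
 W=K+\sum_{b\in S}\big(KX_b+Kf_{b^p}(X_b)\big)\subseteq L.
$$
\end{Construction}

\begin{Lemma}\label{lem:derivation}
Let $\partial$ be a derivation of $L$ with $\partial F\subseteq F$.
Let $a\in K^n$, $t,x_1,x_2\in K$ and $u\in L\setminus K$ satisfy
$$
 \partial t\neq0,\qquad\partial x_1=u\,\partial t,\qquad\partial x_2=f_{a^p}(u)\,\partial t.
$$
Then $a\in S$.
\end{Lemma}

\begin{proof}
Since $W$ is a $K$-vector space, $E=\{x\in K:\partial x\in W\}$ is a subfield of $K$.
It contains $F$, and it contains $x_b$ and $x_b'$ because
\begin{equation}\label{eq:derivatives}
 \partial x_b=X_b\,\partial\tau,\qquad\partial x_b'=f_{b^p}(X_b)\,\partial\tau .
\end{equation}
So every $x\in K$ is a simple root of some $g=\sum c_iX^i\in E[X]$, and $\partial x=-g'(x)^{-1}\sum x^i\partial c_i$ lies in $W$.
Thus $\partial K\subseteq W$.
Lemma \ref{lem:rigid}, applied to the set $\{b^p:b\in S\}$ and to $w=\partial t$, shows that $a^p=b^p$ for some $b\in S$.
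\end{proof}

\begin{Proposition}\label{prop:S}
$\varphi_n(K)=S$.
\end{Proposition}

\begin{proof}
If $b\in S$, then $t=\tau$ and $(y_1,y_2,z)=(\eta_b,\eta_b',\xi_b)$ satisfy the condition of Proposition \ref{prop:phi}.
Conversely, let $a\in\varphi_n(K)$, with witnesses $t,y_1,y_2,z$.
As $t\in FL^p\setminus L^p$, there is a derivation $\partial$ of $L$ with $\partial F\subseteq F$ and $\partial t\neq0$.
It vanishes on $L^p$, so Lemma \ref{lem:derivation} applies to $x_1=y_1^p+tz^p$, $x_2=y_2^p+tf_a(z)^p$ and $u=z^p$.
\end{proof}

We write $\Omega_K$ for the space of K\"ahler differentials of $K$ over $\FF_p$.
Recall that elements of $K$ are $p$-independent if and only if their differentials are linearly independent.

\begin{Lemma}\label{lem:rac}
Suppose that $L|F$ is separable, and let $\mathcal{B}$ be as in Example \ref{ex:separable}.
Then the $K$-linear map $\Omega_K\rightarrow L^{\mathcal{B}}$, ${\rm d}x\mapsto(\partial_\beta x)_{\beta\in\mathcal{B}}$, is injective,
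and $K$ is relatively algebraically closed in $L$.
\end{Lemma}

\begin{proof}
The space $\Omega_K$ is spanned by the ${\rm d}\beta$, ${\rm d}x_b$ and ${\rm d}x_b'$.
By (\ref{eq:derivatives}) these are sent to $e_\beta$, $X_be_\tau$ and $f_{b^p}(X_b)e_\tau$, where the $e_\beta$ are the standard unit vectors.
The images are linearly independent over $K$, so the map is injective.

Consequently, every $x\in K\cap L^p$ has ${\rm d}x=0$, that is, $K\cap L^p=K^p$.
If $y\in L$ is algebraic over $K$, then some power $y^{p^m}$ is separable over $K$, hence lies in $K$.
Extracting $p$-th roots $m$ times, we get $y\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the L\"owenheim--Skolem theorem we can enlarge $F$ to an elementary subfield of $L$ of the same cardinality.
Then $L|F$ is separable, and its transcendence degree is $|L|$ since $F$ is infinite and $|F|<|L|$.
So we are in Setting \ref{set:F}, and the claim follows from Proposition \ref{prop:S} and Lemma \ref{lem:rac}.
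\end{proof}

\begin{Corollary}\label{cor:relations}
Let $L$ and $F$ be as in Theorem \ref{thm:main}, and let $S_m\subseteq F^{n_m}$ for $m\in\NN$.
There is a field $K\supseteq F$, relatively algebraically closed in $L$ and of cardinality $|F|$, in which every $S_m$ is $\emptyset$-definable.
\end{Corollary}

\begin{proof}
Choose $\tau\in F\setminus L^p$. Its powers are distinct and nonzero.
The map $L^r\rightarrow L$ that sends $a$ to $\langle a\rangle=\sum_{i=1}^r\tau^{i-1}a_i^{p^r}$ is injective, since $\tau$ has degree $p^r$ over $L^{p^r}$.
Apply Theorem \ref{thm:main} to
$$
 S=\{(0,\tau)\}\cup\{(\tau^m,\langle a\rangle):m\in\NN,\ a\in S_m\}.
$$
In the resulting field $K$, the element $\tau$ is the only solution of $\varphi_2(0,x)$, and $S_m$ is defined by $\varphi_2(\tau^m,\langle x\rangle)$.
\end{proof}

\section{Prescribed residue field and value group}

To deduce Theorem \ref{thm:induced} we need an imperfect complete field with given invariants.
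This takes an argument when the residue field is perfect and the value group is $p$-divisible.

\begin{Lemma}\label{lem:imperfect}
Let $k$ be a countable field of characteristic $p$ and $\Gamma\neq0$ a countable ordered abelian group.
There is a countable henselian valued field $(F,v)$ of characteristic $p$, with residue field $k$ and value group $\Gamma$, in which $F^p$ is not dense.
\end{Lemma}

\begin{proof}
Let $F_0$ be the henselization of the subfield $k(s^\gamma:\gamma\in\Gamma)$ of $k((\Gamma))$.
If $k$ is imperfect or $\Gamma\neq p\Gamma$, we take $F=F_0$.

Otherwise fix $\gamma>0$. Each infinite set $I=\{i_0<i_1<\dots\}\subseteq\NN$ gives a pseudo-Cauchy sequence
$$
 a_j=\sum_{m<j}s^{-\gamma/p^{i_m}},\qquad j\in\NN.
$$
Two different sets give sequences without a common pseudo-limit:
If $i$ is the least element of their symmetric difference, then late terms of the two sequences differ by an element of value $-\gamma/p^i$,
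whereas a pseudo-limit differs from late terms by an element of larger value.
The algebraic closure of $F_0$ is countable, so one of these sequences has no pseudo-limit there.
By \cite[Theorem 3]{Kaplansky} this sequence is of transcendental type.
By \cite[Theorem 2]{Kaplansky} it has a pseudo-limit $\tau$ in an immediate extension $F_0(\tau)$,
and for every other pseudo-limit $\tau'$ there is an $F_0$-isomorphism of valued fields $F_0(\tau)\rightarrow F_0(\tau')$ with $\tau\mapsto\tau'$.
Let $F$ be the henselization of $F_0(\tau)$.

Let $F'$ be the henselization of $F(Y)$ for the Gauss valuation. Its residue field is the rational function field $k(\bar{Y})$.
Since $v(Y)=0>v(\tau-a_j)$ for all $j$, the element $\tau+Y$ is another pseudo-limit.
So there is an embedding of valued fields $\iota:F\rightarrow F'$ with $\iota(\tau)=\tau+Y$.
If $v(\tau-z^p)>0$ for some $z\in F$, then also $v(\tau+Y-\iota(z)^p)>0$, hence $v(Y-(\iota(z)-z)^p)>0$.
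This is impossible, as $\bar{Y}$ is not a $p$-th power in $k(\bar{Y})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Let $F$ be as in Lemma \ref{lem:imperfect}, and let $L$ be its completion. Then $L$ is henselian and imperfect.
It is uncountable: If $c_i\in F$ are elements whose values are strictly increasing and cofinal, then the sums $\sum_{i\in I}c_i$, $I\subseteq\NN$, are distinct.

For a field $M$ between $F$ and $L$ let $R_m(M)$ be the preimage of $R_m$ in $(\OO_v\cap M)^{r_m}\times(M^\times)^{s_m}$.
Corollary \ref{cor:relations} gives a countable field $K\supseteq F$, relatively algebraically closed in $L$,
in which $\OO_v\cap F$ and all $R_m(F)$ are $\emptyset$-definable.
Then $(K,v)$ is henselian with residue field $k$ and value group $\Gamma$.
The set $R_m(K)$ is open and closed in $K^{r_m}\times(K^\times)^{s_m}$, so it is the closure of $R_m(F)$ in that space.
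Likewise, $\OO_v\cap K$ is the closure of $\OO_v\cap F$ in $K$.
All these closures are $\emptyset$-definable by Corollary \ref{cor:closure}.
\end{proof}

If we only want to define the valuation ring, we can apply Theorem \ref{thm:main} with $S=\OO_v\cap F$.
Thus the single formula $\overline{\varphi}_1$ defines the valuation ring uniformly in a class of henselian fields in which all pairs $(k,\Gamma)$ as above occur.

\begin{proof}[Proof of Corollary \ref{cor:incomparable}]
Let $k$ be the algebraic closure of $\FF_p(x)$ and $\Gamma=\ZZ$.
For $c\in\FF_p^{\rm alg}$ let $w_c$ be an extension to $k$ of the $(x-c)$-adic valuation of $\FF_p^{\rm alg}(x)$.
These valuations are pairwise incomparable, and they are henselian because $k$ is algebraically closed.
Apply Theorem \ref{thm:induced} to their valuation rings.
The compositions of $v$ with the $w_c$ are then henselian, pairwise incomparable and $\emptyset$-definable.
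The canonical henselian valuation of $K$ is $v$, since $v$ has rank one and separably closed residue field while $K$ is not separably closed.
\end{proof}

\begin{Remark}\label{rem:mixed}
Let $K$ be any of our fields, and let $K'$ be the quotient field of a Cohen ring with residue field $K$.
This ring is $\emptyset$-definable in $K'$ by Theorem \ref{thm:FP}, so sets that are definable or $\emptyset$-definable in $K$
have preimages of the same kind in $K'$.
The composition of its valuation with $v$ is a henselian valuation of mixed characteristic.
It has the same residue field as $v$, and its value group is an extension of $\ZZ$ by the value group of $v$.
Hence Corollary \ref{cor:incomparable} and the failure of stable embeddedness in Theorem \ref{thm:SE} carry over to fields of characteristic zero.
\end{Remark}

\section{Existence of definable henselian valuations}

In this section the characteristic is arbitrary. We prove Theorems \ref{thm:existence} and \ref{thm:parameters}.

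\begin{Definition}
If a field $K$ has a henselian valuation with separably closed residue field, then the {\bf canonical henselian valuation} $v_K$ is the coarsest one of these.
Otherwise $v_K$ is the finest henselian valuation on $K$.
In both cases, every henselian valuation whose residue field is not separably closed is a coarsening of $v_K$, see \cite[\S4.4]{EP}.
\end{Definition}

We use the following part of \cite[Theorems A and B]{JK}:

\begin{Proposition}[Jahnke--Koenigsmann]\label{prop:JK}
Suppose that $v_K$ is nontrivial.
If its residue field is separably closed, then $K$ has a nontrivial $\emptyset$-definable henselian valuation.
If its value group is not divisible, then $K$ has a nontrivial definable henselian valuation.
\end{Proposition}

We also use Beth's theorem in the following form, which is a consequence of Craig interpolation.
Let $\Sigma$ be a theory in a language $\mathcal{L}\cup\{\OO\}$, and suppose that a formula $\chi(x)$ defines the same set
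in any two models of $\Sigma$ with the same $\mathcal{L}$-reduct.
Then $\chi$ is equivalent modulo $\Sigma$ to an $\mathcal{L}$-formula.
The next lemma is well known.

\begin{Lemma}\label{lem:comparable}
A henselian valuation $v$ is comparable with every valuation $w$ on the same field whose residue field is not separably closed.
\end{Lemma}

\begin{proof}
Otherwise $v$ and $w$ induce independent nontrivial valuations on the residue field $E$ of their finest common coarsening.
The henselization of $E$ with respect to the second one then carries two independent henselian valuations.
By F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP} it is separably closed, and hence so is the residue field of $w$.
\end{proof}

\begin{Lemma}\label{lem:cut}
Let $v$ be a henselian valuation on $K$ whose residue field is not separably closed.
Let $D\subseteq K^\times$ be a nonempty definable set such that $v(D)$ is bounded above and has no maximum.
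Then some nontrivial coarsening of $v$ is definable.
\end{Lemma}

\begin{proof}
Let $I=\{x\in K:v(x)>v(D)\}$. As $v(D)$ has no maximum,
$$
 I=\bigcap_{c\in D}c\,\OO_v=\bigcap_{c\in D}c\,\mm_v .
$$
Let $(M,\OO_1)$ and $(M,\OO_2)$ be elementary extensions of $(K,\OO_v)$ with the same underlying extension field $M$,
and let $I_1$, $I_2$ be the corresponding interpretations of $I$. The set $D$ has the same interpretation in both.
By Lemma \ref{lem:comparable} we may assume that $\OO_1\subseteq\OO_2$, so that the maximal ideals satisfy $\mm_2\subseteq\mm_1$.
The first description of $I$ gives $I_1\subseteq I_2$, and the second gives $I_2\subseteq I_1$.
By Beth's theorem, applied to the elementary diagram of $(K,\OO_v)$, the set $I$ is definable.
So is the ring $\{a\in K:aI\subseteq I\}$. It contains $\OO_v$, and it is different from $K$ since $I\neq\{0\}$ and $I\neq K$.
\end{proof}

\begin{Proposition}\label{prop:defect}
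Let $v$ be a henselian valuation on $K$ whose residue field is not separably closed.
If some finite separable extension of $(K,v)$ has defect, then some nontrivial coarsening of $v$ is definable.
\end{Proposition}

\begin{proof}
Let $p$ be the residue characteristic. Since the defect is multiplicative, some finite Galois extension $N|K$ has defect.
Its ramification field has no defect over $K$, and $N$ is reached from there by Galois extensions of degree $p$.
One of these steps $E'|E$ has defect and is therefore immediate.

Let $\theta\in E'\setminus E$, and let $\sigma$ generate ${\rm Gal}(E'|E)$.
As $E'|E$ is immediate, the set $\{v(\theta-c):c\in E\}$ has no maximum.
It is bounded above by $v(\theta-\sigma\theta)$, because $v(\sigma\theta-c)=v(\theta-c)$.
The set $D=\{N_{E'|K}(\theta-c):c\in E\}$ is the image of a polynomial over $K$ in $[E:K]$ variables, hence definable.
Since $v(N_{E'|K}(x))=[E':K]\,v(x)$, Lemma \ref{lem:cut} applies to $D$.
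\end{proof}

\begin{Definition}
Let $\mathcal{D}$ be the class of henselian nontrivially valued fields with perfect residue field and divisible value group
in which no finite separable extension has defect.
For fields with the other properties, the last condition says that every finite separable extension has the same degree as its residue field extension.
The class $\mathcal{D}$ is elementary, consists of separably tame fields in the sense of \cite{K16}, and contains $k((\QQ))$ for every perfect field $k$.
\end{Definition}

The following is a special case of the Ax--Kochen--Ershov principle for separably tame fields.
In characteristic $p$ it is due to Kuhlmann \cite{K16} for perfect fields, to Kuhlmann and Pal \cite{KP} for finite degree of imperfection,
and to Anscombe \cite[Theorem 1.5]{Anscombe} in general.

\begin{Proposition}\label{prop:AKE}
Two valued fields of equal characteristic in $\mathcal{D}$ are elementarily equivalent
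if their residue fields are elementarily equivalent and their degrees of imperfection are equal or both infinite.
\end{Proposition}

\begin{Lemma}\label{lem:nocoarsening}
If $(K,v)\in\mathcal{D}$, then no nontrivial proper coarsening of $v$ is definable.
\end{Lemma}

\begin{proof}
In mixed characteristic, $(K,v)$ is a tame field with divisible value group, and for these the statement is proved in \cite[\S3.1]{KRS}.

In equal characteristic, note that for each formula $\chi(x,y)$ a sentence in the language of valued fields expresses
that no instance of $\chi$ defines a nontrivial proper coarsening.
So it is enough to find a valued field of rank one that is elementarily equivalent to $(K,v)$.
Let $k$ be a countable field elementarily equivalent to the residue field.
Let $i$ be the degree of imperfection of $K$ if this is finite (so $i=0$ in characteristic zero), and $i=\aleph_0$ otherwise.
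The field $H=k((\QQ))$ is uncountable, and its subfield $E_0=k(s^\gamma:\gamma\in\QQ)$ is countable and perfect.
Adjoin to $E_0$ a set of $i$ algebraically independent elements of $H$, and let $E$ be the separable algebraic closure of the resulting field in $H$.

Then $E$ is henselian, with residue field $k$, value group $\QQ$ and degree of imperfection $i$.
The restriction of absolute Galois groups $G_H\rightarrow G_E$ is surjective, and its composition with $G_E\rightarrow G_k$ is an isomorphism.
So $G_E\rightarrow G_k$ is an isomorphism, which means that $E\in\mathcal{D}$. Now apply Proposition \ref{prop:AKE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Assume (1). By Proposition \ref{prop:JK}, $k$ is not separably closed and the value group is divisible.
By Proposition \ref{prop:defect}, $(K,v)\in\mathcal{D}$.
As $v$ is not $\emptyset$-definable, Beth's theorem gives a field $M$ with two different valuations $v_1$, $v_2$
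such that $(M,v_1)\equiv(M,v_2)\equiv(K,v)$.
By Lemma \ref{lem:comparable} we may assume that $v_2$ is strictly finer than $v_1$.
It then induces a nontrivial henselian valuation $u$ on the residue field $k_1\equiv k$ of $v_1$.
The value group of $u$ is divisible, and its residue field is that of $v_2$, hence elementarily equivalent to $k$.
As $k_1$ is perfect, every finite extension of $k_1$ is the residue field of a separable extension of $(M,v_1)$ of the same degree.
So $(M,v_2)\in\mathcal{D}$ implies that $(k_1,u)\in\mathcal{D}$, and Proposition \ref{prop:AKE} gives $k\equiv k_1\equiv k((\QQ))$.

Assume (2). If $k$ were separably closed, then $K$ would be separably closed and $v_K$ would be trivial.
So all henselian valuations on $K$ are coarsenings of $v$. Suppose that a nontrivial one is definable.
By the Keisler--Shelah theorem, $(K,v)$ has an ultrapower $(K^*,v^*)$ whose residue field is isomorphic to an ultrapower of $k((\QQ))$.
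This residue field thus carries a valuation with which it lies in $\mathcal{D}$.
The composition $v'$ of $v^*$ with that valuation is strictly finer than $v^*$, and $(K^*,v')\in\mathcal{D}$.
Our formula defines in $K^*$ a nontrivial coarsening of $v^*$, hence a nontrivial proper coarsening of $v'$.
This contradicts Lemma \ref{lem:nocoarsening}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parameters}]
The conditions are necessary, since henselianity is an elementary property of valued fields.
For the converse, let $\chi(x,c_0)$ define the ring of a nontrivial henselian valuation $w$ on $K$.
Then $K$ is unstable, hence not separably closed, and so $v_K$ is nontrivial.
If the residue field of $w$ is separably closed, then so is that of $v_K$, and Proposition \ref{prop:JK} applies.
So assume that the residue field of $w$ has a separable extension of degree $m>1$.

For $M\equiv K$ let $\mathcal{F}(M)$ be the family of those sets $\chi(M,c)$ that are nontrivial valuation rings
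whose residue field has a separable extension of degree $m$. This is a first-order condition on $c$.
By Lemma \ref{lem:comparable}, each member of $\mathcal{F}(M)$ is comparable with each henselian valuation ring of $M$.
Therefore $\bigcup\mathcal{F}(K)$ is the union of a chain of rings containing $\OO_w$.
It is thus a $\emptyset$-definable henselian valuation ring, and we are done unless it equals $K$.

So suppose that $\bigcup\mathcal{F}(M)=M$ for $M=K$, and hence for all $M\equiv K$.
Every such $M$ has a nontrivial henselian valuation ring $\OO$.
Some member of $\mathcal{F}(M)$ contains an element outside $\OO$. It then contains $\OO$, so it is henselian.
Thus every model of ${\rm Th}(K)$ realizes the partial type in $c$ which says that $\chi(x,c)$ defines a henselian member of $\mathcal{F}$.
By the omitting types theorem, this type is implied modulo ${\rm Th}(K)$ by a parameter-free formula $\theta(c)$ that has a solution in $K$.
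All rings $\chi(K,c)$ with $c\in\theta(K)$ contain $\OO_{v_K}$.
Their intersection is therefore a nontrivial henselian valuation ring, and it is $\emptyset$-definable.
\end{proof}

\begin{Corollary}\label{cor:AJ}
Let $K$ be a perfect field of characteristic $p$ that is not algebraically closed.
Then $K$ has a nontrivial $\emptyset$-definable henselian valuation
if and only if every field elementarily equivalent to $K$ has a nontrivial henselian valuation.
\end{Corollary}

\begin{proof}
Assume the second condition. By Theorem \ref{thm:parameters} it suffices to find a nontrivial definable henselian valuation.
If there is none, then the residue field $k$ of $v_K$ is not separably closed by Proposition \ref{prop:JK}, so it has no nontrivial henselian valuation.
But $K\equiv k((\QQ))\equiv k$ by Theorem \ref{thm:existence} and Proposition \ref{prop:AKE}, a contradiction.
\end{proof}

\section{Subfields of Laurent series fields}

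It remains to prove Theorems \ref{thm:SE} and \ref{thm:Fpt}.
Let $k$ be a countable perfect field of characteristic $p$, let $L=k((t))$ with the $t$-adic valuation $v$, and let $\partial={\rm d}/{\rm d}t$.
Then $[L:L^p]=p$, the kernel of $\partial$ is $L^p$, and $v(\partial x)\geq v(x)-1$ for all $x\in L$.

\begin{proof}[Proof of Theorem \ref{thm:SE}]
Take $k=\FF_p^{\rm alg}$. Split a transcendence basis of $L|k(t)$ into two parts $U$, $U'$ of cardinality $2^{\aleph_0}$,
and let $F=k(t)(u^p:u\in U)$. Then $\partial F\subseteq F$, so we are in Setting \ref{set:F}.
Let $(A_u)_{u\in U}$ be a list of all subsets of $k(t)$, and apply Construction \ref{con:K} to
$$
 S=\{(a,u^p):u\in U,\ a\in A_u\}.
$$
The resulting field $K$ is henselian with residue field $k$ and value group $\ZZ$.
By Proposition \ref{prop:S}, every subset of $k(t)$ is defined in $K$ by one of the formulas $\varphi_2(x,u^p)$,
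and by Theorem \ref{thm:FP} the valuation is definable.
Taking residues of subsets of $k$ and values of subsets of $t^\ZZ$, we obtain all subsets of the residue field and of the value group.
Only countably many of them can be defined by formulas with parameters from $k\cup\ZZ$, even if quantifiers over $K$ are allowed.
\end{proof}

\begin{Proposition}\label{prop:EA}
For every $n\geq1$ there is a parameter-free $\exists\forall$-formula $\psi_n$ in $\Lr$, depending only on $p$ and $n$,
such that for every countable $S\subseteq L^n$ there is a countable field $K\supseteq k(t)$, relatively algebraically closed in $L$, with $\psi_n(K)=S$.
\end{Proposition}

\begin{proof}
Let $F$ be a countable elementary subfield of $L$ with $k(t)\subseteq F$ and $S\subseteq F^n$,
and let $K$ be given by Construction \ref{con:K} with $\tau=t$.
Lemma \ref{lem:rac} applies with $\mathcal{B}=\{t\}$.
For $s\in K\setminus L^p$ let $\partial_s=(\partial s)^{-1}\partial$.
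An element $\sigma=\sum_{i<p}s^iy_i^p$ of $K^p(s)$ has $\partial_s\sigma=\sum_{0<i<p}is^{i-1}y_i^p$.
So by quantifying over the $y_i$ we can quantify over $\sigma\in K^p(s)$ and use $\partial_s\sigma$ as a term.
Let $\psi_n(a)$ say that there are $s,c,C,x_1,x_2$ such that
\begin{enumerate}
\item[(a)] $c\notin B_s\cdot B_s$,
\item[(b)] $x_1\notin K^p(s)$, and
\item[(c)] for all nonzero $\epsilon\in B_s$ and all $\sigma_1,\sigma_2\in K^p(s)$ with $x_1-\sigma_1\in\epsilon B_s$ and $x_2-\sigma_2\in\epsilon B_s$,
 the element $e=\partial_s\sigma_2-f_{a^p}(\partial_s\sigma_1)$ satisfies $C\epsilon\notin eB_s$.
\end{enumerate}
Membership in $B_s$ is an existential condition, so (a), (b) and (c) are universal.

By Lemma \ref{lem:B}, (a) holds for some $c$ if and only if $s\notin L^p$, and then $B_s$ is a bounded neighbourhood of $0$.
For such $s$ we claim that (c) holds for some $C$ if and only if
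$$
 e_0:=\partial_sx_2-f_{a^p}(\partial_sx_1)=0.
$$
In the situation of (c), the differences $v(\partial_s\sigma_j-\partial_sx_j)-v(\epsilon)$ are bounded below independently of $\epsilon,\sigma_1,\sigma_2$.
Since $v(\epsilon)$ is also bounded below, there is a constant $N$ with $v(e-e_0)\geq v(\epsilon)-N$.
If $e_0=0$, it follows that (c) holds for every $C$ of sufficiently small value.
If $e_0\neq0$ and $C$ is given, take $\epsilon$ of large value.
Suitable $\sigma_1,\sigma_2$ exist because $K^p(s)$ is dense in $L^p(s)=L$.
Then $v(e)=v(e_0)$ and $C\epsilon/e\in B_s$, so (c) fails. This proves the claim.

If $b\in S$, then $\psi_n(b)$ holds with $s=t$, $x_1=x_b$ and $x_2=x_b'$:
Indeed, $e_0=0$ by (\ref{eq:derivatives}), and (b) holds as $\partial x_b=X_b\notin K$.
Conversely, suppose that $\psi_n(a)$ holds, and put $u=\partial_sx_1$.
If $u$ were in $K$, then Lemma \ref{lem:rac} would give ${\rm d}x_1=u\,{\rm d}s$ in $\Omega_K$, contradicting (b).
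So $u\notin K$, and $a\in S$ by Lemma \ref{lem:derivation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fpt}]
Take $k=\FF_p$. For $A\subseteq\NN$ apply Proposition \ref{prop:EA} to $S=\{(t,t^m):m\in A\}$.
The resulting field satisfies the $\exists\forall$-sentence $(\exists x)\,\psi_2(x,x^m)$ if and only if $m\in A$.
This gives $2^{\aleph_0}$ different $\exists\forall$-theories.

By Corollary \ref{cor:relations}, there is a relatively algebraically closed subfield $K\supseteq\FF_p(t)$
in which the set $\{(t^i,t^j,t^{ij}):i,j\in\NN\}$ is $\emptyset$-definable.
Then $K$ interprets $(\NN,+,\cdot)$, so every subtheory of ${\rm Th}(K)$ is undecidable.
Finally, every immediate extension of $(K,v)$ embeds over $K$ into the completion $\FF_p((t))$, so $(K,v)$ is algebraically maximal.
\end{proof}

\end{document}
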